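\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\TF}{{\rm TF}}
\newcommand{\grad}{{\rm grad}\,}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\begin{center}
{\large\bf Dynamical Conformal Higgs Gravity}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that in conformal gravity with a Higgs field, a positive Newton's constant and a broken gauge
symmetry can both be produced by time evolution. There is an open set of initial data, with no symmetry
and with a negative Newton's constant everywhere, for which the full fourth-order equations have a global
smooth solution. Newton's constant turns positive and stays so, and the solution converges exponentially
to the Higgs vacuum in spite of the spin-2 ghost.
\end{abstract}

\section{Introduction}

A theory of gravity with local conformal symmetry contains no scale, so it has to explain the Planck scale
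and the electro-weak scale rather than assume them. The square of the conformal tensor is the natural
action for such a theory, and it belongs to the family of renormalizable higher-derivative actions
\cite{Stelle}. Two objections to it are well known. Its coupling to an ordinary scalar field induces a
Newton's constant of the wrong sign \cite{Mannheim}, and it propagates a ghost, which is widely expected
to destabilize the vacuum.

Oda \cite{Oda} answered the first objection by adding this action to the conformally invariant scalar
sector of Bars, Steinhardt and Turok \cite{BST}, which consists of a singlet $\phi$ and a Higgs field $h$.
The coefficient of the scalar curvature is then proportional to $Q=\phi^2-|h|^2$. In the Einstein gauge
$Q=6$, one obtains a positive Newton's constant and a Higgs potential with its minimum at $|h|=v$.
This argument rests on two assumptions. The sign of $Q$ is conformally invariant, so the Einstein gauge
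exists only where Newton's constant was positive to begin with. Moreover, the fields are placed at the
minimum by hand, although with a ghost present there is no energy argument which brings them there or
keeps them there.

Both issues have a long history. Without the higher-derivative term, $Q$ can change sign in an exactly
isotropic universe \cite{Linde}, but any anisotropy turns the transition into a singularity
\cite{Starobinsky}. A continuation through it was proposed in \cite{BCST} and criticized in \cite{CCK}.
Gunzig and Saa \cite{GS} found, in the context of homogeneous cosmologies, that the square of the conformal
tensor can remove this singularity, and theirs is the closest precursor of our result on the sign.
See also \cite{AMN} for a dynamical selection of the sign in scalar-tensor cosmology, and \cite{BM} for the
linear stability of an isotropic big bang in quadratic gravity.

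As for the ghost, linear scalar perturbations of inflating universes grow in the Newtonian gauge
\cite{DSSY}, and the meaning of this growth is still debated. The recent analysis \cite{DDT} finds growing
Bardeen potentials together with a decaying electric Weyl tensor, and leaves nonlinear control open.
There are also metastability arguments \cite{Salvio} and small-data results for non-gravitational models
with ghosts \cite{Held}. Nonlinear stability of de Sitter space is a theorem in Einstein gravity with
scalar or Yang-Mills fields \cite{Friedrich, Ringstrom, LOW}. It also holds in pure conformal gravity,
where a rescaling reduces it to the local Cauchy problem solved in \cite{Kaminski}. That rescaling does
not help here, since it makes the scalar fields blow up. We know of no global nonlinear result without
symmetry for a theory containing both the Einstein term and the square of the conformal tensor.

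In this article, we derive both assumptions of \cite{Oda} from the field equations, for an open set of
initial data. We show that every spatially flat Robertson-Walker solution with $Q<0$ acquires $Q>0$ in a
finite time, and that almost every one ends in the Higgs vacuum. We then prove that this entire history is
stable under small inhomogeneous perturbations of all the fields. Our tools are the treatment of
curvature as an independent variable \cite{Noakes, Kaminski}, Ringstr\"om's wave gauge \cite{Ringstrom}
with constraint damping \cite{Gundlach}, and the strategy of Hintz and Vasy \cite{HV}, in which a crude
energy estimate is combined with ordinary differential equations in time.

After setting up the model, we will construct a gauge which is regular at $Q=0$, prove the stability of
the Higgs vacuum, and apply these results to cosmology.

\section{A conformal gravity with Higgs and gauge fields}

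We let the Higgs field $h$ take values in $\mathbb{R}^n$, on which an arbitrary compact gauge group acts
orthogonally. For $n=4$, the group $U(1)$ gives the model of \cite{Oda}, and $SU(3)\times SU(2)\times U(1)$
gives the bosonic sector of the Standard Model. We collect the scalars into $X=(\phi,h)$ and use the
product of signature $(-,+,\dots,+)$, so that $X\cdot X=-Q$. The Lagrangian is\footnote{Curvature
conventions are those of \cite{MTW}, and the reduced Planck mass is one. We write $\Box=\nabla^\mu\nabla_\mu$
and $D_\mu X=\partial_\mu X+A_\mu X$. The gauge bundle is trivial, and the gauge couplings are absorbed in
the invariant product $\langle\ ,\ \rangle$ on the Lie algebra. The symbol ${\rm grad}$ is the gradient for
the indefinite product, so $\grad Q=-2X$, and $[\ ]^\TF$ is the trace-free part. All fields are smooth,
and $c$ is a positive constant which may change from line to line.}
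\begin{eqnarray}
\frac{{\cal L}}{\sqrt{-g}}=-\alpha_g C_{\mu\nu\alpha\beta}C^{\mu\nu\alpha\beta}+\frac{1}{12}QR
-\frac12 D_\mu X\cdot D^\mu X-\frac14\langle F_{\mu\nu},F^{\mu\nu}\rangle-V,
\label{L}
\end{eqnarray}
with the quartic potential of \cite{Oda}, which can be written as
\begin{eqnarray}
V=\frac{\lambda}{8}Y^2+\frac{\Lambda}{36}Q^2,\qquad Y=|h|^2-\frac{v^2}{6}Q .
\label{V}
\end{eqnarray}
The action is invariant under $g_{\mu\nu}\to\Omega^2g_{\mu\nu}$, $X\to\Omega^{-1}X$. We assume throughout
that $\lambda,\Lambda,v>0$, so that $V>0$ for $X\neq0$, and that
\begin{eqnarray}
\alpha_g\neq0,\qquad m^2\equiv 2+\frac{3}{4\alpha_g\Lambda}>0 .
\label{m}
\end{eqnarray}
This holds for every $\alpha_g>0$. The quantity $m$ will turn out to be the ghost mass in Hubble units.

The field equations are
\begin{eqnarray}
4\alpha_g W_{\mu\nu}=T_{\mu\nu},\qquad D^\mu D_\mu X=\frac{R}{6}X+\grad V,\qquad D^\mu F_{\mu\nu}=J_\nu .
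\label{FE}
\end{eqnarray}
Here $\langle J_\nu,\xi\rangle=D_\nu X\cdot\xi X$ for every generator $\xi$, and
\begin{eqnarray}
T_{\mu\nu}&=&D_\mu X\cdot D_\nu X+\langle F_{\mu\alpha},F_\nu{}^\alpha\rangle
+\frac16\left(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box-G_{\mu\nu}\right)Q
\nonumber\\
&&-\,g_{\mu\nu}\left(\frac12 D_\alpha X\cdot D^\alpha X+\frac14\langle F_{\alpha\beta},F^{\alpha\beta}\rangle+V\right),
\label{T}
\end{eqnarray}
where $G_{\mu\nu}$ is the Einstein tensor. To write down $W_{\mu\nu}$, let us define, for any symmetric
tensor $S_{\mu\nu}$ and any function $r$,
\begin{eqnarray}
{\cal W}_{\mu\nu}(S,r)&=&-\Box S_{\mu\nu}+\frac r6S_{\mu\nu}
-\Big[2R_{\mu\alpha\nu\beta}S^{\alpha\beta}-\frac13\nabla_\mu\nabla_\nu r\Big]^\TF,
\nonumber\\
{\cal T}_{\mu\nu}(S)&=&\Big[D_\mu X\cdot D_\nu X+\langle F_{\mu\alpha},F_\nu{}^\alpha\rangle
+\frac16\nabla_\mu\nabla_\nu Q\Big]^\TF-\frac Q6S_{\mu\nu},
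\nonumber\\
{\cal B}_{\mu\nu}(S,r)&=&-{\cal W}_{\mu\nu}(S,r)+\frac{1}{4\alpha_g}{\cal T}_{\mu\nu}(S).
\label{B}
\end{eqnarray}
Then $W={\cal W}({\rm Ric}^\TF,R)$, which is $-2$ times the Bach tensor.

Suppose that the scalar equation holds with $R$ replaced by $r$. Since $V$ is quartic, we have
$\Box Q=-2D_\mu X\cdot D^\mu X+\frac13rQ-8V$. It follows that for traceless $S$, the tensor ${\cal T}(S)$
equals (\ref{T}) with $G_{\mu\nu}$ replaced by $S_{\mu\nu}-\frac14rg_{\mu\nu}$. In particular, $T_{\mu\nu}$ is
traceless when the scalar equation holds, and the metric equation then becomes
${\cal B}({\rm Ric}^\TF,R)=0$.

We work on $\mathbb{R}\times T^3$, where the torus has any fixed size, and put $t=x^0$. By \emph{initial
data} we mean the values of $\partial_t^jg$ $(j\le3)$ and of $\partial_t^jX,\partial_t^jA$ $(j\le1)$ on a
spacelike slice $t=0$, subject to the constraints
\begin{eqnarray}
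(4\alpha_gW-T)^0{}_\nu=0,\qquad D_\mu F^{\mu0}=J^0 .
\label{Con}
\end{eqnarray}
These involve no higher time derivatives.

\section{A hyperbolic gauge for conformal symmetry}

The Einstein gauge is singular at $Q=0$, so we need a different one. Given functions $a(t)>0$ and $f(t)$,
we put $H=\dot a/a$, $\tau_\mu=\partial_\mu\ln a$, and
\begin{eqnarray}
r=f(t)+\Lambda Q,\qquad
\Upsilon^\mu=g^{\alpha\beta}\Gamma^\mu_{\alpha\beta}-3H\delta^\mu_0,\qquad
\chi=g^{\mu\nu}(\partial_\mu+\tau_\mu)A_\nu .
\label{Gauge}
\end{eqnarray}
Our gauge conditions are $R=r$, $\Upsilon^\mu=0$ and $\chi=0$. The term $\Lambda Q$ is essential. If $R$ were
simply prescribed, the residual conformal mode would grow exponentially in de Sitter space.

Let us regard $S_{\mu\nu}$ as an independent symmetric tensor and define
\begin{eqnarray}
\Delta_{\mu\nu}=R_{\mu\nu}-S_{\mu\nu}-\frac r4g_{\mu\nu},\qquad
Z_\nu=\nabla^\mu S_{\mu\nu}-\frac14\nabla_\nu r,\qquad \theta=S^\mu{}_\mu .
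\end{eqnarray}
We consider the \emph{reduced system}
\begin{eqnarray}
&&\Delta_{\mu\nu}=\nabla_{(\mu}\Upsilon_{\nu)}+2\tau_{(\mu}\Upsilon_{\nu)}-g_{\mu\nu}\tau_\alpha\Upsilon^\alpha,
\label{R1}\\
&&D^\mu D_\mu X=\frac r6X+\grad V,
\label{R2}\\
&&D^\mu F_{\mu\nu}-J_\nu+(D_\nu+\tau_\nu)\chi=0,
\label{R3}\\
&&{\cal B}_{\mu\nu}(S,r)+2\big[\tau_{(\mu}Z_{\nu)}\big]^\TF=0 .
\label{R4}
\end{eqnarray}
With $u=(g,X,A)$, it has the form
\begin{eqnarray}
g^{\mu\nu}\partial_\mu\partial_\nu u={\cal F}_0(t,u,\partial u,S),\qquad
g^{\mu\nu}\partial_\mu\partial_\nu S={\cal F}_1(t,u,\partial u,\partial^2u,S,\partial S),
\label{Form}
\end{eqnarray}
where ${\cal F}_0$ and ${\cal F}_1$ are smooth, also at $Q=0$. Systems of this form are well-posed
(\cite{Kaminski}, Proposition 3). That is, smooth values of $u,\partial_tu,S,\partial_tS$ on a compact
spacelike slice determine a unique maximal smooth solution, and signals propagate within the light cones
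of $g$. On any compact interval of existence, nearby data also have solutions, which depend continuously
on the data in $C^\infty$.

We now show that the reduced system produces solutions of (\ref{FE}). First, we adapt the initial data to
the gauge in three steps.
\begin{enumerate}
\item A conformal transformation $\Omega=1+t^2\Omega_2+t^3\Omega_3$ makes $R-r=O(t^2)$.
\item A change of coordinates $x^\mu\to x^\mu+t^2\xi^\mu_2+t^3\xi^\mu_3+t^4\xi^\mu_4$ makes $\Upsilon=O(t^3)$.
\item A gauge transformation $\exp(t^2\xi)$ makes $\chi=O(t)$.
\end{enumerate}
Since $g^{00}\neq0$, the coefficients are determined algebraically one after another, and they depend
continuously on the data. No step spoils the previous ones. We take $S$ and $\partial_tS$ at $t=0$ from
${\rm Ric}^\TF$ and solve the reduced system. Eq.~(\ref{R1}) and its first time derivative determine
$\partial_t^2g$ and $\partial_t^3g$ at $t=0$, and the prescribed values satisfy these two equations.
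The solution therefore has the prescribed data. Hence $\Upsilon=O(t^3)$, $\Delta=O(t^2)$ and $\theta=O(t^2)$.

The trace of (\ref{R4}) is
\begin{eqnarray}
\Box\theta=\left(\frac r6+\frac{Q}{24\alpha_g}\right)\theta,
\label{Theta}
\end{eqnarray}
so $\theta\equiv0$. Eq.~(\ref{R2}) gives $D^\nu J_\nu=0$, and the divergence of (\ref{R3}) is then
$D^\nu(D_\nu+\tau_\nu)\chi=0$. The Gauss constraint and (\ref{R3}) give $\partial_t\chi=0$ at $t=0$, so
$\chi\equiv0$.

Next, the Bianchi identity for the Einstein tensor reads
\begin{eqnarray}
\nabla^\mu\Big(\Delta_{\mu\nu}-\frac12g_{\mu\nu}\tr\Delta\Big)=-Z_\nu .
\label{Bianchi}
\end{eqnarray}
Together with (\ref{R1}), it gives $\Box\Upsilon_\nu=-2Z_\nu$ up to terms linear in $\Upsilon$ and
$\nabla\Upsilon$. To obtain an equation for $Z$, we use two identities which follow by commuting covariant
derivatives:
\begin{eqnarray}
\nabla^\mu\big(\Box S_{\mu\nu}+2R_{\mu\alpha\nu\beta}S^{\alpha\beta}\big)
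&=&\Box\nabla^\mu S_{\mu\nu}+S^{\alpha\beta}\big(\nabla_\nu R_{\alpha\beta}-\nabla_\alpha R_{\beta\nu}\big)
\nonumber\\
&&+\,R^{\alpha\beta}\nabla_\alpha S_{\beta\nu}+\frac12S_{\nu\alpha}\nabla^\alpha R,
\nonumber\\
\nabla^\mu[\nabla_\mu\nabla_\nu r]^\TF&=&\frac34\Box\nabla_\nu r+\frac14R_{\nu\alpha}\nabla^\alpha r .
\end{eqnarray}
Let $\simeq$ denote equality up to terms linear in $Z$, $\Delta$ and $\nabla\Delta$. Substituting
$R_{\mu\nu}=S_{\mu\nu}+\frac14rg_{\mu\nu}+\Delta_{\mu\nu}$, we find
\begin{eqnarray}
\nabla^\mu\big(\Box S_{\mu\nu}+[2R_{\mu\alpha\nu\beta}S^{\alpha\beta}]^\TF\big)
&\simeq&\Box Z_\nu+\frac14\Box\nabla_\nu r+\frac14S_{\nu\alpha}\nabla^\alpha r+\frac{r}{16}\nabla_\nu r,
\nonumber\\
-\frac13\nabla^\mu[\nabla_\mu\nabla_\nu r]^\TF
&\simeq&-\frac14\Box\nabla_\nu r-\frac1{12}S_{\nu\alpha}\nabla^\alpha r-\frac{r}{48}\nabla_\nu r,
\nonumber\\
-\frac16\nabla^\mu(rS_{\mu\nu})&\simeq&-\frac16S_{\nu\alpha}\nabla^\alpha r-\frac{r}{24}\nabla_\nu r .
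\end{eqnarray}
Their sum gives $-\nabla^\mu{\cal W}_{\mu\nu}\simeq\Box Z_\nu$. For the matter part, we use the expression
(\ref{T}) for ${\cal T}(S)$. By (\ref{R2}) and (\ref{R3}), the terms without the factor $\frac16$ have
divergence $-\frac{r}{12}\nabla_\nu Q$, and altogether
\begin{eqnarray}
\nabla^\mu{\cal T}_{\mu\nu}=\frac16\big(\Delta_{\nu\mu}\nabla^\mu Q-QZ_\nu\big)\simeq0 .
\end{eqnarray}
Thus the divergence of (\ref{R4}) expresses $\Box Z$ linearly in $Z,\nabla Z,\Upsilon,\nabla\Upsilon$ and
$\nabla\nabla\Upsilon$. Differentiating the equation for $\Upsilon$ once, we obtain a closed, linear and
homogeneous system of wave equations for $(\Upsilon,\nabla\Upsilon,Z)$.

It remains to check the data for $Z$. By (\ref{Bianchi}), $Z=0$ at $t=0$, and so ${\cal B}(S,r)=0$ there.
The constraints (\ref{Con}) give ${\cal B}^0{}_\nu({\rm Ric}^\TF,R)=0$ at $t=0$. We have
${\rm Ric}^\TF=S+\Delta^\TF$ and $R=r+\tr\Delta$ with $\Delta=O(t^2)$. Subtracting the two relations, we get
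at $t=0$
\begin{eqnarray}
0&=&\Big(\Box\Delta^\TF-\frac13[\nabla\nabla\tr\Delta]^\TF\Big)^0{}_\nu
\nonumber\\
&=&g^{00}\,\partial_t^2\Big(\Delta^0{}_\nu-\frac12\delta^0_\nu\tr\Delta\Big)=-g^{00}\partial_tZ_\nu .
\end{eqnarray}
Hence $\Upsilon$, $Z$ and $\Delta$ vanish identically. We have therefore shown that \emph{the solution of the
reduced system solves the field equations (\ref{FE}) throughout the domain of dependence of the region
where the data satisfy the constraints}.

\section{Stability of the Higgs vacuum}

In this section, we study the reduced system for $t\ge t_1$, assuming that $\dot a=a\ge1$ and $f=-6$ there.
The constraints are not used. The system has the family of solutions
\begin{eqnarray}
ds^2=-dt^2+a^2\gamma_{ij}dx^idx^j,\quad Q=\frac{18}{\Lambda},\quad Y=0,\quad \frac{h}{|h|}=\omega,\quad A=S=0,
\label{Vac}
\end{eqnarray}
with constant $\gamma_{ij}$ and $\omega$. In the Einstein gauge, this is de Sitter space with cosmological
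constant $\Lambda$ and $|h|=v$, and we call it the Higgs vacuum. We fix one member, with
$\gamma_{ij}=\delta_{ij}$, and use $Q$, $Y$ and local coordinates for $\omega$ as coordinates for $X$ near it.

From now on, tensor components refer to the frame $e_0=\partial_t$, $e_i=a^{-1}\partial_i$, and $u$ denotes
the deviation from the chosen vacuum. We have $[e_0,e_i]=-e_i$, and the equations are invariant under
constant rescalings of $x^i$. They therefore take the form (\ref{Form}) with $\partial_\mu$ replaced by $e_\mu$
and with no explicit dependence on $t$.

Let us first discard all spatial derivatives. We obtain an autonomous ordinary differential equation for
$(u,\dot u,S,\dot S)$. We split these variables into $y$, the deviations of $g_{ij}$ and $\omega$, and $z$, all
the others. Every point with $z=0$ is one of the equilibria (\ref{Vac}), so the equation reads
\begin{eqnarray}
\dot y=\mbox{(components of $z$)},\qquad \dot z=Lz+P(y,z)z,\qquad P(0,0)=0,
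\label{ODE}
\end{eqnarray}
with a constant matrix $L$. We will show that all eigenvalues of $L$ have negative real parts by bringing
it to block-triangular form. Below, $\doteq$ means equality up to terms linear in the variables which have
already been treated.

We begin with the scalars. The right-hand side of (\ref{R2}) is
\begin{eqnarray}
\frac\lambda4Y\,\grad Y-\frac{\Lambda}{36}\Big(Q-\frac{18}{\Lambda}\Big)\grad Q .
\end{eqnarray}
In the vacuum, $\grad Q\cdot\grad Q=-4Q$, $\grad Q\cdot\grad Y=0$ and
$\grad Y\cdot\grad Y=\frac23v^2(1+\frac{v^2}{6})Q$. Let $\Pi$ be the part of $D_0h$ orthogonal to $h$. The
linearized equations are
\begin{eqnarray}
\delta\ddot Q+3\delta\dot Q+2\delta Q=0,\quad
\ddot Y+3\dot Y+\frac{3\lambda v^2}{\Lambda}\Big(1+\frac{v^2}{6}\Big)Y=0,\quad
\dot\Pi+3\Pi=0 .
\label{Lin1}
\end{eqnarray}
For the gauge field, (\ref{R3}) and the definition of $\chi$ give
\begin{eqnarray}
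\dot\chi+\chi\doteq0,\qquad \dot A_0+A_0=-\chi,\qquad \ddot A_i+3\dot A_i+(2+{\cal M})A_i=0,
\label{Lin2}
\end{eqnarray}
where $\langle\xi,{\cal M}\xi\rangle=|\xi h|^2\ge0$. The variables $(\Pi,\chi,A_0)$ are equivalent to
$(\dot\omega,\dot A_0,A_0)$.

We turn to $S$. Eq.~(\ref{Theta}) gives $\ddot\theta+3\dot\theta+m^2\theta=0$, so we may take $S$ to be
traceless, in which case ${\cal B}\doteq(\Box-2-m^2)S$. On the components $S_{00}$, $S_{0i}$ and the spatially
trace-free part $\hat S_{ij}$, the operator $\Box$ acts as $-\partial_t^2-3\partial_t$ plus $8$, $6$ and $2$,
respectively. Furthermore, $Z_\mu\doteq-(\dot S_{0\mu}+4S_{0\mu})$, and the second term of (\ref{R4}) has the
corresponding components $\frac32Z_0$, $Z_i$ and $0$. Thus
\begin{eqnarray}
&&\ddot S_{00}+\frac92\dot S_{00}+m^2S_{00}\doteq0,\qquad
\ddot S_{0i}+4\dot S_{0i}+m^2S_{0i}\doteq0,
\nonumber\\
&&\big(\partial_t^2+3\partial_t+m^2\big)\hat S_{ij}=0 .
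\label{Lin3}
\end{eqnarray}

Finally, we write $g_{00}=-1-2\psi$, $g_{0i}=b_i$ and $g_{ij}=(1+2\zeta)\delta_{ij}+\sigma_{ij}$ with
$\sigma_{ii}=0$, and we put $\delta H=\dot\zeta-\psi$. To first order,
\begin{eqnarray}
&&R_{00}-3g_{00}=-3(\delta\dot H+2\delta H),\qquad R_{0i}-3g_{0i}=0,
\nonumber\\
&&R_{ij}-3g_{ij}=(\delta\dot H+6\delta H)\delta_{ij}+\frac12(\ddot\sigma_{ij}+3\dot\sigma_{ij}),
\nonumber\\
&&\Upsilon_0=\dot\psi+3\psi-3\delta H,\qquad \Upsilon_i=-(\dot b_i+2b_i).
\end{eqnarray}
The $00$, $0i$ and $ij$ components of the right-hand side of (\ref{R1}) are $\dot\Upsilon_0+\Upsilon_0$,
$\frac12(\dot\Upsilon_i+\Upsilon_i)$ and $0$. Hence, in this order,
\begin{eqnarray}
&&\delta\dot H+6\delta H\doteq0,\qquad \dot\Upsilon_\mu+\Upsilon_\mu\doteq0,\qquad \dot\psi+3\psi\doteq0,
\nonumber\\
&&\dot b_i+2b_i\doteq0,\qquad \ddot\sigma_{ij}+3\dot\sigma_{ij}\doteq0 .
\label{Lin4}
\end{eqnarray}
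Here $\dot\sigma_{ij}$ belongs to $z$, while $\sigma_{ij}$ belongs to $y$. Eqs.~(\ref{Lin1})--(\ref{Lin4}),
with the equation for $\theta$, exhaust $z$, and under the assumption (\ref{m}) every block is strictly damped.
We can therefore choose $0<\kappa<\frac12$ and an inner product for which $(z,Lz)\le-2\kappa|z|^2$.

Now we restore the spatial derivatives. Let $U=(u,e_iu,S)$. Apply $e_i$ to the equation for $u$, and use that
equation to eliminate $e_0e_0u$ wherever it occurs as a source. This gives
$g^{\mu\nu}e_\mu e_\nu U={\cal F}(U,e_\mu U)$. Consequently, $\Phi=(U,e_0U,e_iU)$ obeys
\begin{eqnarray}
\partial_t\Phi+a^{-1}M^i(\Phi)\partial_i\Phi={\cal G}(\Phi),\qquad {\cal G}(0)=0 .
\label{SH}
\end{eqnarray}
This system is symmetric hyperbolic, with the usual symmetrizer $M^0={\rm diag}(1,-g^{00},g^{ij})$.

Let $\|\cdot\|_N$ be the norm of the Sobolev space $H^N(T^3)$. The energy defined by
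$E_N^2=\sum_{|I|\le N}\int(\partial^I\Phi)^TM^0\partial^I\Phi\,d^3x$ is equivalent to $\|\Phi\|_N^2$. In its time
derivative, the linear part of ${\cal G}$ has constant coefficients and commutes with $\partial^I$, so it
contributes a rate $c_0$ which is \emph{independent of $N$}. All other terms are controlled by
$\|\Phi\|_{C^1}\le c\|\Phi\|_3$ through the Moser product and commutator estimates (\cite{Taylor},
Chapters 13 and 16). Thus, while $\|\Phi\|_3$ stays below a fixed constant,
\begin{eqnarray}
\frac{dE_N}{dt}\le\big(c_0+c_N\|\Phi\|_3\big)E_N\qquad\mbox{for every }N\ge3 .
\label{Energy}
\end{eqnarray}
In particular, the solution remains smooth and can be continued as long as $\|\Phi\|_3$ is small. Note that
$E_N$ is positive and has nothing to do with the indefinite Hamiltonian.

Write $\Phi=(y,z,w)$, where $w$ collects the entries containing some $e_i$. Using
$e_0e_iu=e_i(e_0u-u)$, we see that $w$ is a linear combination of the $a^{-1}\partial_i\Phi$. So $(y,z)$
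satisfies (\ref{ODE}) up to a remainder ${\cal R}$, and since $H^3$ is an algebra,
\begin{eqnarray}
\|w\|_3+\|{\cal R}\|_3\le c\,a^{-1}\|\Phi\|_4 .
\label{Rem}
\end{eqnarray}

Fix $N$ so large that $\vartheta=1/(N-3)$ satisfies $\vartheta(c_0+1)\le\frac12$. Put
$\epsilon=\|\Phi(t_1)\|_N$ and $s=t-t_1$. Suppose that $\|\Phi\|_3\le K\epsilon$ up to some time, where $K\ge2$
and $K\epsilon$ is small. The constants below do not depend on $K$ or $t_1$. By (\ref{Energy}),
$\|\Phi\|_N\le c\,\epsilon\,e^{(c_0+1)s}$. Interpolation and $a^{-1}\le e^{-s}$ then give
\begin{eqnarray}
a^{-1}\|\Phi\|_4\le c\,e^{-s}\|\Phi\|_3^{1-\vartheta}\|\Phi\|_N^{\vartheta}
\le cK^{1-\vartheta}\epsilon\,e^{-s/2}.
\end{eqnarray}
From (\ref{ODE}) and (\ref{Rem}), we obtain
\begin{eqnarray}
\frac{d}{dt}\|z\|_3\le(-2\kappa+cK\epsilon)\|z\|_3+cK^{1-\vartheta}\epsilon\,e^{-s/2}.
\end{eqnarray}
If $cK\epsilon\le\kappa$, this implies $\|z\|_3\le cK^{1-\vartheta}\epsilon\,e^{-\kappa s}$. Integrating
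$\dot y$ and using (\ref{Rem}) once more, we arrive at $\|\Phi\|_3\le cK^{1-\vartheta}\epsilon$. We now choose $K$
so large that $cK^{-\vartheta}\le\frac12$, and then $\epsilon$ small. The assumed bound is improved by a
factor of two, so by continuity it holds for all time.

We have thus proved the nonlinear stability of the Higgs vacuum. \emph{There are $N$ and $\epsilon_0>0$,
independent of $t_1$, such that for $\epsilon=\|\Phi(t_1)\|_N\le\epsilon_0$ the solution of the reduced system
exists for all $t\ge t_1$ and, for some $y_\infty(x)$, satisfies}
\begin{eqnarray}
\|\Phi\|_3\le c\,\epsilon,\qquad \|y-y_\infty\|_3+\|z\|_3+\|w\|_3\le c\,\epsilon\,e^{-\kappa(t-t_1)} .
\label{Decay}
\end{eqnarray}

Let us draw two consequences. First, the Riemann tensor of $g$ or of the Einstein metric $g_E=\frac Q6g$ is a
smooth function of $\Phi$, and so are $D_\mu h$ and $F_{\mu\nu}$. At $z=w=0$ they take their vacuum values,
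which they therefore approach uniformly and exponentially.

Second, consider $\tilde g=\Omega^2g$ with $\Omega^2=Q/6$ or $\Omega^2=\phi^2+|h|^2$. A future-directed causal
geodesic of $\tilde g$ with tangent $k^\mu$ has $|k^i|\le ck^0$. By (\ref{Decay}),
\begin{eqnarray}
k^0\frac{dk^0}{dt}=k^\mu k^\nu\tilde\nabla_\mu\tilde\nabla_\nu t
=-g_{ij}k^ik^j+O(e^{-\kappa s})(k^0)^2\le c\,e^{-\kappa s}(k^0)^2 .
\end{eqnarray}
Hence $k^0$ is bounded, and the geodesic is future complete.

The sign condition in (\ref{m}) is sharp. The mode $\hat S_{ij}$ of (\ref{Lin3}), with
$\ddot\sigma_{ij}+3\dot\sigma_{ij}=2\hat S_{ij}$, solves the linearized field equations. For $m^2<0$ it is an
exponentially growing curvature perturbation, and for $m^2=0$ it need not decay.

\section{An application to cosmology}

We now follow the universe from a negative Newton's constant to the vacuum of the previous section.
Consider first the spatially flat Robertson-Walker solutions, with $h$ along a fixed direction. In the
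conformal frame $ds^2=-d\eta^2+d\vec x^2$, the tensor $W_{\mu\nu}$ vanishes and (\ref{FE}) reduces to
\begin{eqnarray}
\phi''=\frac{\partial V}{\partial\phi},\qquad h''=-\frac{\partial V}{\partial h},\qquad
\phi'^2-h'^2=2(V+\rho).
\label{RW}
\end{eqnarray}
The constant $\rho\ge0$ is the density of radiation. It vanishes if $A=0$. If the gauge group contains an
$SU(2)$ acting trivially on $h$, as the colour group does, any $\rho>0$ is realized by the isotropic field
$A_i={\cal A}(\eta)t_i$ with $[t_i,t_j]=\epsilon_{ijk}t_k$ and ${\cal A}''=-2{\cal A}^3$ \cite{GV}. Both
${\cal A}$ and ${\cal A}'$ are bounded.

Eqs.~(\ref{RW}) and the homogeneity of $V$ give the key relation
\begin{eqnarray}
Q''=12V+4\rho\ \ge\ \max\Big(\frac{\Lambda}{3}Q^2,\ c|X|^4\Big),
\label{Convex}
\end{eqnarray}
where $|X|^2=\phi^2+h^2$. Thus $Q$ is convex. Suppose that $Q(0)<0$, and let $(\eta_-,\eta_+)$ be the maximal
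interval of existence.

Assume that $\eta_+=\infty$. If $Q'\le0$ for all $\eta\ge0$, then $Q''\ge\frac\Lambda3Q(0)^2>0$, which is
impossible. So $Q'$ becomes positive and $Q\to\infty$. Multiplying (\ref{Convex}) by $Q'$ then gives
$Q'^2\ge\frac{2\Lambda}{9}Q^3-c$, which forces blow-up in a finite time. Hence $\eta_+<\infty$.

Next assume that $Q$ is bounded above on $[0,\eta_+)$. Taylor's formula and (\ref{Convex}) give
$\int_0^{\eta_+}(\eta_+-\eta)|X|^4d\eta<\infty$, and so $\int_0^{\eta_+}(\eta_+-\eta)|X|^2d\eta<\infty$. Since
$|X''|\le c|X|^3$, we also have
\begin{eqnarray}
|X(\eta)|\le c+c\int_0^\eta(\eta_+-\eta')\,|X(\eta')|^2\,|X(\eta')|\,d\eta' .
\end{eqnarray}
By Gronwall's inequality $X$ is bounded, which contradicts the maximality of $\eta_+$. The same arguments
apply to $\eta_-$. Therefore $Q\to+\infty$ at both ends, and by convexity \emph{$Q$ has exactly two zeros,
both simple}. In particular, $X$ never vanishes.

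After the second zero, we may use the Einstein gauge, with $a_E^2=Q/6$, $dt_E=a_Ed\eta$ and
$h=\sqrt6\,a_E\sinh(\varphi/\sqrt6)$. With $\rho_E=\rho/a_E^4$, the equations become
\begin{eqnarray}
&&\frac{d^2\varphi}{dt_E^2}+3H_E\frac{d\varphi}{dt_E}+\frac{dV_E}{d\varphi}=0,\qquad
\frac{d\rho_E}{dt_E}=-4H_E\rho_E,
\nonumber\\
&&3H_E^2=\frac12\Big(\frac{d\varphi}{dt_E}\Big)^2+V_E+\rho_E,\qquad
V_E=\frac\lambda8\Big(6\sinh^2\frac{\varphi}{\sqrt6}-v^2\Big)^2+\Lambda ,
\label{EF}
\end{eqnarray}
where $H_E>0$. The quantity $3H_E^2$ decreases at the rate $H_E[3(d\varphi/dt_E)^2+4\rho_E]$. So the orbit is
bounded, and $a_E\to\infty$ corresponds to $t_E\to\infty$. By LaSalle's invariance principle, the orbit
converges to a critical point of $V_E$.

The two minima are sinks. The point $\varphi=0$ is a hyperbolic saddle with one unstable direction, so its
stable set has measure zero, both for $\rho=0$ and for $\rho>0$. The map from the data at $\eta=0$ to
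$(\varphi,d\varphi/dt_E,\rho_E)$ at a later time is a flow followed by a projection, and hence pulls null sets
back to null sets. Thus, outside a closed set of Robertson-Walker data of measure zero, the solution tends
to a minimum in both time directions. We call such a solution \emph{generic}, and we fix one.

We now place this solution in the gauge of Section 3. Choose a smooth $a>0$ which equals $1$ near $\eta=0$
and $|\eta-\eta_\pm|^{-1}$ near $\eta_\pm$, and put $t=\int_0^\eta a\,d\eta$. The fields
$\bar g=-dt^2+a^2d\vec x^2$ and $\bar X=X/a$ are defined for all real $t$. Together with $A$, they satisfy the
gauge conditions with $f=\bar f\equiv\bar R-\Lambda\bar Q$. For large $t$, the metric $\bar g$ is exactly de
Sitter with $H=1$. Since $H_E\to\sqrt{\Lambda/3}$, the ratio $q=a_E/a$ obeys
\begin{eqnarray}
q=a_E\int_{t_E}^\infty\frac{dt_E}{a_E}\ \to\ \sqrt{\frac3\Lambda},\qquad
\dot q=q(qH_E-1)\to0,\qquad \ddot q\to0 .
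\end{eqnarray}
Hence $\bar Q=6q^2\to18/\Lambda$, the variable $\Phi$ tends to zero for one of the vacua (\ref{Vac}), and
$\bar f+6\to0$ together with its first two derivatives. The same holds for $t\to-\infty$, because the
reduced system keeps its form under $t\to-t$.

Let $f=\bar f$ for $|t|\le t_*$ and $f=-6$ for $|t|\ge t_*+1$, interpolating with a fixed cutoff function.
The homogeneous solution of the reduced system with this $f$ coincides with the Robertson-Walker solution
for $|t|\le t_*$. On the two remaining unit intervals, it solves an ordinary differential equation whose
data and coefficients tend to those of the vacuum as $t_*\to\infty$. We fix $t_*$ so large that it stays
close to the vacuum on these intervals, with $\|\Phi\|_N\le\epsilon_0/2$ at $|t|=t_*+1$.

By continuous dependence, all sufficiently close inhomogeneous data have a solution for $|t|\le t_*+1$, with
$\|\Phi\|_N\le\epsilon_0$ at both ends. Section 4 extends it to all $t$, and Section 3 shows that it solves
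(\ref{FE}). For $|t|\le t_*+1$, the solution is $C^1$-close to the homogeneous one. So $X\ne0$ there, and by
the implicit function theorem the zeros of $Q$ form two spacelike graphs. For $|t|\ge t_*+1$, $Q$ stays close
to $18/\Lambda$. Finally, the Higgs field in the Einstein gauge satisfies $|h_E|^2=v^2+6Y/Q$. We have
therefore proved our main result.

\medskip
\noindent{\bf Theorem.} {\it Assume $\lambda,\Lambda,v>0$ and (\ref{m}). Take a generic spatially flat
Robertson-Walker solution on $T^3$ with $Q<0$ at $t=0$. There are an integer $k$ and $\delta>0$ such that all
initial data within $C^k$-distance $\delta$ of its data develop into a smooth solution of (\ref{FE}) on
$\mathbb{R}\times T^3$ with the following properties.
\begin{enumerate}
\item[(i)] $Q$ vanishes exactly on two smooth spacelike hypersurfaces, one in the past and one in the future
of the initial slice, and $dQ\neq0$ on them. Newton's constant is negative between them and positive
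everywhere outside.
\item[(ii)] In the Einstein gauge, as $t\to\pm\infty$,
\[
|h|\to v,\quad D_\mu h\to0,\quad F_{\mu\nu}\to0,\quad
R_{\mu\nu\alpha\beta}-\frac\Lambda3(g_{\mu\alpha}g_{\nu\beta}-g_{\mu\beta}g_{\nu\alpha})\to0,
\]
uniformly in space and exponentially in time, the components being taken in the frame $e_\mu$.
\item[(iii)] The conformally invariant metric $(\phi^2+|h|^2)g$ is smooth and causally geodesically complete
in both time directions. The Einstein metric is causally complete towards $t\to\pm\infty$.
\end{enumerate}}

Let us check that there are many such data. Take the values $X_0=(\phi_0,h_0)$ and $X_0'$ of a generic solution
with $\rho=0$, and put $X^\perp=(h_0,\phi_0)$. Then $X^\perp\cdot X_0=0$ and $X^\perp\cdot X^\perp=Q_0<0$. Since
$X_0'$ is also timelike, $X_0'\cdot X^\perp\neq0$. For an arbitrary metric $\gamma_{ij}(x)$ and symmetric
tensor ${\cal E}_{ij}(x)$, consider the data of
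\begin{eqnarray}
ds^2=-dt^2+\Big(\gamma_{ij}+\frac{t^2}{2}{\cal E}_{ij}\Big)dx^idx^j,\quad
X=X_0+t\big(X_0'+p(x)X^\perp\big),\quad A=0 .
\label{Data}
\end{eqnarray}
The Gauss constraint holds because $\dot h$ is parallel to $h$. The momentum constraint holds because the
metric is even in $t$, while $X$ and $\dot Q$ are constant on the slice. The remaining constraint is the
quadratic equation
\begin{eqnarray}
(X_0'\cdot X^\perp)\,p+\frac{Q_0}{2}p^2=\frac{Q_0}{12}R[\gamma]+4\alpha_gW_{00},
\end{eqnarray}
which has a small smooth root $p$ whenever the right-hand side is small. The theorem thus covers every
sufficiently small $\gamma_{ij}-\delta_{ij}$ and ${\cal E}_{ij}$.

The torus plays no essential role. In our solutions, the coordinate speed of light is at most $2/a$, and
$\int dt/a=\eta_+-\eta_-$ is finite. Suppose that the data are close to the Robertson-Walker data only on a
ball of radius $2(\eta_+-\eta_-)+2$. We cut off the perturbation of the reduced data in the outermost unit
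shell and solve the reduced system on a large torus, which does not require the constraints. By Section 3,
the result solves (\ref{FE}) for all time over the central unit ball, where (i) and (ii) therefore hold.
For example, take \emph{any} closed Riemannian three-manifold and multiply its metric by a large constant.
Then, in normal coordinates, this local statement applies to the data (\ref{Data}) with ${\cal E}=0$ around
every point.

The higher-derivative term is indispensable for (i). For $\alpha_g=0$, $A=0$ and a homogeneous metric
$-d\eta^2+\sum_ie^{2\beta_i}(dx^i)^2$ with $\sum_i\beta_i=0$, the trace-free spatial part of $T_{\mu\nu}=0$ gives
$(Q\beta_i')'=0$. Any shear then diverges at $Q=0$, as found in \cite{Starobinsky}.

We should also state what remains singular. The Einstein metric degenerates on the two hypersurfaces, which
are its big crunch and big bang. Its Ricci tensor is $\frac32Q^{-2}\nabla_\mu Q\nabla_\nu Q+O(Q^{-1})$, so the
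square of that tensor diverges like $Q^{-6}$. The square of its conformal tensor, which is the invariant
studied in \cite{CCK}, may diverge too, but at most like $Q^{-2}$, since the conformal structure is smooth.
These singularities are therefore isotropic in the sense that a regular conformal extension exists and the
Ricci curvature dominates \cite{GW}. Here this property holds for an open set of initial data.

\section{Conclusion}

In this article, we have obtained the two characteristic features of conformal Higgs gravity as outcomes of
its nonlinear dynamics. The first is the positive Newton's constant. For an open set of initial data with
repulsive gravity, its sign flips across a regular hypersurface and never flips back. The second is the
breaking of the gauge symmetry. The Higgs field reaches the minimum of its potential, and the excitations
of the ghost decay together with all other local perturbations. This holds for every $\alpha_g>0$ and every
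compact gauge group.

The result has definite limits. It is classical, omits fermions, and has no bearing on the unitarity of the
quantum theory. The positivity of $\lambda$, $\Lambda$ and $v^2$ is an assumption on the couplings. The
homogeneous background may be arbitrarily far from the vacuum, but the inhomogeneities must be small, and we
have not estimated how the allowed size depends on the couplings. A bound which is uniform as $\Lambda\to0$
would require an understanding of the nonlinear stability of flat space in this theory. That problem and
the fate of large inhomogeneities are left open.

\begin{thebibliography}{99}

\bibitem{Stelle} K. S. Stelle, Phys. Rev. {\bf D16} (1977) 953.

\bibitem{Mannheim} P. D. Mannheim, Prog. Part. Nucl. Phys. {\bf 56} (2006) 340.

\bibitem{Oda} I. Oda, ``Conformal Higgs Gravity'', arXiv:1505.06760.

\bibitem{BST} I. Bars, P. Steinhardt and N. Turok, ``Local Conformal Symmetry in Physics and Cosmology'',
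arXiv:1307.1848.

\bibitem{Linde} A. D. Linde, Phys. Lett. {\bf B93} (1980) 394.

\bibitem{Starobinsky} A. A. Starobinsky, Pis'ma Astron. Zh. {\bf 7} (1981) 67.

\bibitem{BCST} I. Bars, S.-H. Chen, P. J. Steinhardt and N. Turok, Phys. Lett. {\bf B715} (2012) 278,
arXiv:1112.2470.

\bibitem{CCK} J. J. M. Carrasco, W. Chemissany and R. Kallosh, ``Journeys Through Antigravity?'',
arXiv:1311.3671.

\bibitem{GS} E. Gunzig and A. Saa, ``Conformal quantum effects and the anisotropic singularities of
scalar-tensor theories of gravity'', arXiv:gr-qc/0406069.

\bibitem{AMN} I. Ayuso, J. P. Mimoso and N. J. Nunes, ``What if Newton's Gravitational Constant was
negative?'', arXiv:1903.07604.

\bibitem{BM} J. D. Barrow and J. Middleton, Phys. Rev. {\bf D75} (2007) 123515.

\bibitem{DSSY} N. Deruelle, M. Sasaki, Y. Sendouda and A. Youssef, ``Inflation with a Weyl term, or ghosts at
work'', arXiv:1012.5202.

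\bibitem{DDT} A. De Felice, G. Dom\`enech and J. Tr\"ankle, ``All Quiet on the Vector Front: Scalar Growth and
Perturbative Control in Horndeski--Weyl-squared Gravity'', arXiv:2610.20156.

\bibitem{Salvio} A. Salvio, ``Metastability in Quadratic Gravity'', arXiv:1902.09557.

\bibitem{Held} A. Held, ``Global stability of ghostly field theories: Classical scattering in $(N+1)$
dimensions'', arXiv:2509.18049.

\bibitem{Friedrich} H. Friedrich, Commun. Math. Phys. {\bf 107} (1986) 587.

\bibitem{Ringstrom} H. Ringstr\"om, Invent. Math. {\bf 173} (2008) 123.

\bibitem{LOW} C. Liu, T. A. Oliynyk and J. Wang, ``Future global existence and stability of de Sitter-like
solutions to the Einstein-Yang-Mills equations in spacetime dimensions $n\ge4$'', arXiv:2202.05432.

\bibitem{Kaminski} W. Kami\'nski, ``Well-posedness of the ambient metric equations and stability of even
dimensional asymptotically de Sitter spacetimes'', arXiv:2108.08085.

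\bibitem{Noakes} D. R. Noakes, J. Math. Phys. {\bf 24} (1983) 1846.

\bibitem{Gundlach} C. Gundlach, G. Calabrese, I. Hinder and J. M. Mart\'{\i}n-Garc\'{\i}a, Class. Quant. Grav.
{\bf 22} (2005) 3767.

\bibitem{HV} P. Hintz and A. Vasy, ``Stability of the expanding region of Kerr--de Sitter spacetimes and
smoothness at the conformal boundary'', arXiv:2409.15460.

\bibitem{MTW} C. W. Misner, K. S. Thorne and J. A. Wheeler, {\it Gravitation}, Freeman, 1973.

\bibitem{Taylor} M. E. Taylor, {\it Partial Differential Equations III: Nonlinear Equations}, Springer, 1996.

\bibitem{GV} D. V. Gal'tsov and M. S. Volkov, Phys. Lett. {\bf B256} (1991) 17.

\bibitem{GW} S. W. Goode and J. Wainwright, Class. Quant. Grav. {\bf 2} (1985) 99.

\end{thebibliography}

\end{document}
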